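\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\allowdisplaybreaks[3]

\title{\bfseries A matrix proof of the third-order\\ Hamiltonian structure of the\\
Oriented Associativity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Pavlov and Vitolo showed by computer algebra that the Oriented Associativity
  equation, written as six conservation laws, admits a non-local third-order
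  homogeneous Hamiltonian operator. We give a short, self-contained proof by
  hand. The Monge metric of the operator is $\tr([L,dL]^2)$, where $L$ is the
  Lax matrix, and its non-local terms come from the spectral projectors of $L$.
  The Jacobi identity for the operator then reduces to the Jacobi identity for
  matrices.
\end{abstract}

\section{Introduction}

The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations express the
associativity of the product on a Frobenius manifold, and through Dubrovin's
work \cite{Dubr} they became a central object in the study of integrable
systems. If one keeps the product and forgets the invariant metric, as in the
theory of $F$-manifolds \cite{HM}, one is left with the \emph{Oriented
Associativity equation}
\begin{equation}\label{ori}
  \frac{\partial^2c^i}{\partial a^j\partial a^m}
  \frac{\partial^2c^m}{\partial a^k\partial a^n}=
  \frac{\partial^2c^i}{\partial a^k\partial a^m}
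  \frac{\partial^2c^m}{\partial a^j\partial a^n}
\end{equation}
for functions $c^1,\dots,c^N$ of $a^1,\dots,a^N$.

Both equations can be recast as systems of conservation laws. For WDVV, local
third-order Hamiltonian operators of Dubrovin--Novikov type \cite{DN84} were
found in \cite{FGMN97} for $N=3$, in \cite{PV15} for $N=4$, and recently by
Opanasenko and Vitolo \cite{OV} for all $N$. For \eqref{ori} with $N=3$, Pavlov
and Sergyeyev \cite{PS14} found a first-order operator. Pavlov and Vitolo
\cite{PV19} then discovered a third-order one, which is non-local and belongs
to the class introduced in \cite{CFPV}.

The proof in \cite{PV19}, the only one known to us, has three stages. A linear
system is solved for the leading coefficient of the operator. The non-local
terms are computed from conserved densities by means of the first-order
operator. Finally, the tensorial conditions of \cite{CFPV}, which come from a
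long Poisson vertex algebra calculation, are checked on the result. The
calculations are carried out by computer algebra.

In this paper we \emph{prove the theorem of Pavlov and Vitolo by hand, directly
from the definitions}. Their operator has the form $B=\partial_xF\partial_x$,
and the key observation is that the relation $\xi=Fp$ is equivalent to
\[
  p=\tr\big([L,\,\cdot\,]\,Y\big),\qquad Y_x=[L,\xi],
\]
where $L$ is the Lax matrix and $Y$ is an auxiliary $3\times3$ matrix. Each
required property of $B$ follows from these two equations in a few lines. We
use neither the criterion of \cite{CFPV}, nor the first-order operator, nor any
lemma of \cite{PV19}. The proof also explains the constants $2,1,2$ in the
non-local part, yields a Hamiltonian, and works for every $N$. As in the
theorem of \cite{PV19}, no assertion is made about the Schouten bracket of $B$
with the first-order operator.

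Several ingredients have precedents. Balandin and Pot\"emin \cite{BP} factorized
the metric of a \emph{local} third-order operator. Ferapontov, Pavlov and Vitolo
\cite{FPV18} encoded such an operator and an $n$-component system by $n$
two-forms with $\phi_{\beta\gamma}A^\beta\wedge A^\gamma=0$, and in \cite{OV}
these two-forms are read off from the WDVV equations. Our formula for the metric
is in the same spirit: the two-forms are the components of the commutator, and
$\phi$ is the trace form. There are now eight two-forms for six fields, and the
two extra ones account for the non-local terms; compare the Dirac reduction in
\cite{CFPV}. Describing a Hamiltonian operator by a relation between covectors
and vectors is Dorfman's idea \cite{Dorf}. Splitting a matrix along the
centralizer of $L$ is standard for recursion operators of Zakharov--Shabat
problems \cite{GVY}.

\section{The Oriented Associativity equation}

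Let $N=3$, let $\partial/\partial a^1$ be the unit of the product, and put
$x=a^2$, $t=a^3$. In the variables
$(q^1,\dots,q^6)=(c^1_{xx},c^1_{xt},c^2_{xx},c^2_{xt},c^3_{xx},c^3_{xt})$,
equation \eqref{ori} takes the hydrodynamic form $q^i_t=(V^i)_x$ studied in
\cite{PS14,PV19}:
\begin{equation}\label{six}
\begin{aligned}
  q^1_t&=q^2_x,&\qquad q^2_t&=\partial_x\frac{q^2q^6+q^1q^4-q^2q^3}{q^5},\\
  q^3_t&=q^4_x,& q^4_t&=\partial_x\frac{q^2+q^4q^6}{q^5},\\
  q^5_t&=q^6_x,& q^6_t&=\partial_x\frac{(q^6)^2-q^3q^6+q^4q^5-q^1}{q^5}.
\end{aligned}
\end{equation}
We identify six-component vectors with elements of the space $\m$ of $3\times3$
matrices whose first row is zero, using the basis of matrix units
\[
  (X_1,\dots,X_6)=(E_{21},E_{31},E_{22},E_{32},E_{23},E_{33}).
\]
Repeated Latin tensor indices are summed, and a comma before such an index
denotes a derivative with respect to $q$. The two Lax matrices are
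\[
  L=E_{12}+q^iX_i=\begin{pmatrix}0&1&0\\q^1&q^3&q^5\\q^2&q^4&q^6\end{pmatrix},
  \qquad M=E_{13}+V^iX_i=\frac{L^2-q^3L-q^1I}{q^5}.
\]
Thus \eqref{six} reads $L_t=M_x$, and $[L,M]=0$. Let $V'$ be the Jacobian matrix
of $V$. Differentiating $[L,M]=0$ with respect to $q$ gives
\begin{equation}\label{Vprime}
  [L,V'X]=[M,X],\qquad X\in\m.
\end{equation}

Write $\ip{X}{Y}=\tr XY$. Each map $\ad A=[A,\,\cdot\,]$ is skew with respect to
this form, and the Jacobi identity gives
\begin{equation}\label{J}
  \ip{[A,X]}{[Y,Z]}+\ip{[A,Y]}{[Z,X]}+\ip{[A,Z]}{[X,Y]}=0.
\end{equation}

As in \cite{PV19}, we work on an open set where $q^5\ne0$ and $L$ has distinct
eigenvalues $u^1,u^2,u^3$, labelled smoothly. (If they are not all real, take
complex scalars.) Let $P_1,P_2,P_3$ be the spectral projectors of $L$. They span
the centralizer $\z$ of $L$, and $\ip{P_\alpha}{P_\beta}=\delta_{\alpha\beta}$.

\begin{lemma}\label{lem:alg}
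  We have $\gl_3=\z\oplus\z^\perp$, and $\ad L\colon\m\to\z^\perp$ is an
  isomorphism. If a dot denotes the derivative along any variation of $q$, then
  \begin{equation}\label{dP}
    \ip{P_\beta}{\dot P_\alpha}=0,\qquad
    \ip{[L,X]}{\dot P_\alpha}=\ip{P_\alpha}{[X,\dot L]}.
  \end{equation}
\end{lemma}
\begin{proof}
  The trace form is nondegenerate on $\z$, so $\gl_3=\z\oplus\z^\perp$. The skew
  map $\ad L$ has kernel $\z$, hence image $\z^\perp$. The first rows of the
  basis $I,L,L^2$ of $\z$ are independent because $q^5\neq0$. Therefore
  $\gl_3=\z\oplus\m$, which gives the isomorphism.

  Pairing $\dot P_\alpha=\dot P_\alpha P_\alpha+P_\alpha\dot P_\alpha$ with
  $P_\beta$ gives $(1-2\delta_{\alpha\beta})\ip{P_\beta}{\dot P_\alpha}=0$.
  Pairing $[\dot P_\alpha,L]=[\dot L,P_\alpha]$ with $X$ gives the second
  formula.
\end{proof}

\section{Third-order nonlocal operators}

The operators of \cite{CFPV,PV19} have the form $B=\partial_xF\partial_x$, where
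\begin{equation}\label{class}
  F^{ij}=g^{ij}\partial_x+c^{ij}_kq^k_x
  +\sum_{\alpha,\beta}\kappa^{\alpha\beta}W^i_\alpha\partial_x^{-1}W^j_\beta,
  \qquad W^i_\alpha=w^i_{\alpha k}q^k_x,
\end{equation}
and $(\kappa^{\alpha\beta})$ is a constant symmetric matrix. Let $(g_{ij})$ be
the inverse of $(g^{ij})$. Indices are lowered by
$w_{\alpha ij}=g_{is}w^s_{\alpha j}$ and $c_{ijk}=g_{im}g_{jn}c^{nm}_k$, and the
metric determines $c$ through
\begin{equation}\label{cdef}
  c_{nkm}=\tfrac13(g_{mn,k}-g_{kn,m}).
\end{equation}
We now spell out the two properties that have to be proved.

\paragraph{The Hamiltonian property.}
We use the standard setting for weakly non-local operators \cite{MN01,CLV}, in
which $\partial_x^{-1}=\frac12\big(\int_{-\infty}^x-\int_x^{\infty}\big)$, and we
take $q_x$ and all test covectors to be compactly supported. Given test
covectors $p^1,p^2,p^3$, put $\xi_a=Fp^a$. Let $D_a$ be the derivative along the
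variation $\delta q=\xi_{a,x}$, with the test covectors held fixed. Consider the
identities
\begin{equation}\label{H}
  \int\big(p^1(\xi_2)+p^2(\xi_1)\big)\,dx=0,\qquad
  \int\cyc p^1(D_3\xi_2)\,dx=0,
\end{equation}
where the sum is over cyclic permutations of $1,2,3$. If we replace each $p^a$
by $p^a_x$ and integrate by parts once, they become the skew-adjointness of $B$
and the vanishing of its Schouten bracket $[B,B]$ (see
\cite[Section~3.1]{CLV}). So \eqref{H} implies that $B$ is \emph{Hamiltonian}.

\paragraph{The relation with the system.}
In the potential variables $b_x=q$, the system becomes $b_t=V(b_x)$ and $B$
becomes $-F$. As in \cite{PV19}, which follows \cite{KKV}, the system
\emph{admits} $B$ if $F$ maps every solution of the adjoint linearized equation
\begin{equation}\label{adj}
  p_t(X)=\big(p(V'X)\big)_x\quad\text{for all constant }X\in\m
\end{equation}
to a solution of the linearized equation $\xi_t=V'\xi_x$. Here
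$\partial_x^{-1}p(W_\alpha)$ stands for a potential $r_\alpha$ with
\begin{equation}\label{pot}
  r_{\alpha,x}=p_iw^i_{\alpha k}q^k_x,\qquad r_{\alpha,t}=p_iw^i_{\alpha k}q^k_t.
\end{equation}
The compatibility of \eqref{pot} is part of what must be proved.

\section{Third-order Hamiltonian structure}

We first recall the coefficients found in \cite{PV19}. With $s=q^3-q^6$, the
Monge metric $(g_{ij})$ is
\begin{equation}\label{g}
\left(\begin{smallmatrix}
2&0&q^3&-q^5&2q^4&0\\[3pt]
0&0&2q^5&0&q^6-s&-q^5\\[3pt]
q^3&2q^5&\ -2(q^1+q^4q^5)\ &sq^5&sq^4-q^2&2q^4q^5\\[3pt]
-q^5&0&sq^5&2(q^5)^2&\ -q^1-2q^4q^5-s^2\ &-sq^5\\[3pt]
2q^4&\ q^6-s\ &sq^4-q^2&\ -q^1-2q^4q^5-s^2\ &2(q^4)^2&-sq^4-q^2\\[3pt]
0&-q^5&2q^4q^5&-sq^5&-sq^4-q^2&-2q^4q^5
\end{smallmatrix}\right).
\end{equation}
There are two skew forms $w_1$ and $w_2$. With $d=(u^1-u^2)(u^1-u^3)$, the
nonzero components $w_{1ij}$, $i<j$, are given by
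\begin{equation}\label{w}
\begin{aligned}
  d\,w_{113}=d\,w_{125}&=\tfrac12(u^1-u^2-u^3+s),\\
  d\,w_{114}=d\,w_{126}&=q^5,\\
  d\,w_{134}=d\,w_{146}&=u^1q^5,\\
  d\,w_{135}=d\,w_{156}&=-\tfrac{1}{8q^5}(u^1-u^2-u^3+s)
      \big(4q^4q^5+(u^1-s)^2-(u^2-u^3)^2\big),\\
  d\,w_{145}&=u^1s-q^4q^5-\tfrac14\big(s^2-(u^1)^2+2u^1(u^2+u^3)-(u^2-u^3)^2\big).
\end{aligned}
\end{equation}
The form $w_2$ is obtained by exchanging $u^1$ and $u^2$ everywhere, including
in $d$. (The tables in \cite{PV19} list these components multiplied by
$\Delta=d\,(u^2-u^3)q^5$, in the notation $u^4=q^4$, $u^5=q^5$, $u^6=s$.) The
operator of \cite{PV19} is $B=\partial_xF\partial_x$ with
\begin{equation}\label{F}
  F^{ij}=g^{ij}\partial_x+c^{ij}_kq^k_x+2W_1^i\partial_x^{-1}W_1^j
  +\big(W_1^i\partial_x^{-1}W_2^j+W_2^i\partial_x^{-1}W_1^j\big)
  +2W_2^i\partial_x^{-1}W_2^j.
\end{equation}

All of these coefficients are traces. The next lemma is the only place where
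the explicit entries \eqref{g} and \eqref{w} are used.

\begin{lemma}\label{lem:coef}
  Put $w_3=-w_1-w_2$. Then, for $\alpha=1,2,3$,
  \begin{equation}\label{traces}
    g_{ij}=\ip{[L,X_i]}{[L,X_j]},\quad
    c_{ijk}=\ip{[L,X_i]}{[X_j,X_k]},\quad
    w_{\alpha ij}=-\ip{P_\alpha}{[X_i,X_j]}.
  \end{equation}
\end{lemma}
\begin{proof}
  The matrices $[L,X_1],\dots,[L,X_6]$ are
  \begin{gather*}
    \begin{pmatrix}1&0&0\\q^3&-1&0\\q^4&0&0\end{pmatrix},\quad
    \begin{pmatrix}0&0&0\\q^5&0&0\\q^6&-1&0\end{pmatrix},\quad
    \begin{pmatrix}0&1&0\\-q^1&0&-q^5\\0&q^4&0\end{pmatrix},\\
    \begin{pmatrix}0&0&0\\0&q^5&0\\-q^1&-s&-q^5\end{pmatrix},\quad
    \begin{pmatrix}0&0&1\\-q^2&-q^4&s\\0&0&q^4\end{pmatrix},\quad
    \begin{pmatrix}0&0&0\\0&0&q^5\\-q^2&-q^4&0\end{pmatrix},
  \end{gather*}
  and their Gram matrix is \eqref{g}.

  Let $C_{ijk}=\ip{[L,X_i]}{[X_j,X_k]}$. It is skew in $j,k$, and its cyclic sum
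  vanishes by \eqref{J}. Since $L_{,k}=X_k$, we have
  \begin{equation}\label{dg}
    g_{mn,k}=C_{nkm}+C_{mkn}.
  \end{equation}
  Hence $g_{mn,k}-g_{kn,m}=2C_{nkm}-C_{mnk}-C_{kmn}=3C_{nkm}$, and $c=C$ by
  \eqref{cdef}.

  The nonzero commutators $[X_i,X_j]$ with $i<j$ are
  \begin{gather*}
    [X_1,X_3]=[X_2,X_5]=-E_{21},\qquad [X_1,X_4]=[X_2,X_6]=-E_{31},\\
    [X_3,X_4]=[X_4,X_6]=-E_{32},\qquad [X_3,X_5]=[X_5,X_6]=E_{23},\qquad
    [X_4,X_5]=E_{33}-E_{22}.
  \end{gather*}
  Put $\lambda=u^1$. Then $d\,P_1$ is the adjugate of $\lambda I-L$, so its
  pairings with these five matrices, taken with a minus sign, are
  \[
    \lambda-q^6,\qquad q^5,\qquad \lambda q^5,\qquad
    -(\lambda q^4+q^2),\qquad \lambda s+q^1.
  \]
  The characteristic equation of $L$ is
  $q^5(\lambda q^4+q^2)=(\lambda-q^6)(\lambda^2-q^3\lambda-q^1)$, and Vi\`ete's
  formulae give
  \[
    q^3+q^6=u^1+u^2+u^3,\qquad q^1=q^3q^6-q^4q^5-u^1u^2-u^1u^3-u^2u^3.
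  \]
  These turn the five expressions into the five lines of \eqref{w}. The case
  $\alpha=2$ follows by symmetry. The case $\alpha=3$ holds because
  $P_1+P_2+P_3=I$ and commutators are traceless.
\end{proof}

In particular, $g$ is nondegenerate by Lemma~\ref{lem:alg}. Since
$W_3=-W_1-W_2$, the non-local part of \eqref{F} is simply
\begin{equation}\label{tail}
  \sum_{\alpha=1}^3W_\alpha^i\,\partial_x^{-1}W_\alpha^j .
\end{equation}
This is the origin of the constants $2,1,2$.

By Lemma~\ref{lem:alg}, every matrix $Y$ can be written uniquely as
\begin{equation}\label{Y}
  Y=[L,v]-\sum_\alpha r_\alpha P_\alpha,\qquad v\in\m.
\end{equation}
So to give $Y$ is the same as to give three scalars $r_\alpha$ and the covector
$p=g(v,\,\cdot\,)$, that is,
\begin{equation}\label{A}
  p(X)=\ip{[L,X]}{Y},\qquad X\in\m.
\end{equation}

\begin{lemma}\label{lem:key}
  Let $Y(x)$ correspond to $p(x)$ and $r_\alpha(x)$, and let $\xi(x)\in\m$. Then
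  \begin{equation}\label{B}
    Y_x=[L,\xi]
  \end{equation}
  if and only if $r_{\alpha,x}=p(W_\alpha)$ for all $\alpha$ and $\xi=Fp$, with
  $r_\alpha$ in place of $\partial_x^{-1}p(W_\alpha)$ in \eqref{tail}.
\end{lemma}
\begin{proof}
  Differentiate \eqref{Y} and pair the result with the matrices $P_\alpha$ and
  $[L,X_n]$, which form a basis of $\gl_3$. By \eqref{dP} and \eqref{traces},
  \begin{align}
    \ip{P_\alpha}{Y_x}&=p_iw^i_{\alpha k}q^k_x-r_{\alpha,x},\label{Yz}\\
    \ip{[L,X_n]}{Y_x}&=g_{nm}v^m_x+c_{nkm}q^k_xv^m
       +\sum_\alpha w_{\alpha nk}q^k_x\,r_\alpha.\label{Ym}
  \end{align}
  The corresponding pairings of $[L,\xi]$ are $0$ and $g_{ni}\xi^i$. It remains
  to see that the right-hand side of \eqref{Ym} is $g_{ni}(Fp)^i$. The non-local
  terms agree by \eqref{tail}. For the local ones, $p_j=g_{jm}v^m$ gives
  \[
    g_{ni}\big(g^{ij}p_{j,x}+c^{ij}_kq^k_xp_j\big)
    =g_{nm}v^m_x+(g_{nm,k}+c_{mnk})q^k_xv^m,
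  \]
  and $g_{nm,k}+c_{mnk}=c_{nkm}$ by \eqref{dg}.
\end{proof}

We can now prove the main result of \cite{PV19}.

\begin{theorem}[Pavlov--Vitolo]\label{main}
  The non-local third-order operator $B=\partial_xF\partial_x$ defined by
  \eqref{cdef}, \eqref{g}, \eqref{w} and \eqref{F} is Hamiltonian, and the
  Oriented Associativity equation in the form \eqref{six} admits it. The flows
  $q_\tau=(W_\alpha)_x$ commute with \eqref{six}.
\end{theorem}
\begin{proof}
  \emph{Skew-symmetry.} For a test covector $p^a$, let $Y_a$ be the matrix
  \eqref{Y} with $r_\alpha=\partial_x^{-1}p^a(W_\alpha)$. By
  Lemma~\ref{lem:key}, the triple $p^a,Y_a,\xi_a$ satisfies \eqref{A} and
  \eqref{B}.

  Outside a bounded interval, $p^a$ and $\xi_a$ vanish. There $Y_a$ and
  $D_cY_a$ are combinations of the $P_\alpha$, and their coefficients take
  opposite values at $\pm\infty$ by the definition of $\partial_x^{-1}$. As the
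  $P_\alpha$ are orthonormal, each of $\ip{Y_a}{Y_b}$ and $\ip{Y_a}{D_cY_b}$
  takes equal values at $\pm\infty$. Hence their $x$-derivatives have zero
  integral. Now
  \[
    p^1(\xi_2)+p^2(\xi_1)=\ip{Y_{2,x}}{Y_1}+\ip{Y_{1,x}}{Y_2}=\ip{Y_1}{Y_2}_x,
  \]
  which proves the first identity in \eqref{H}.

  \emph{The Jacobi identity.} Apply $D_3$ to \eqref{A} and \eqref{B} for
  $p^2,Y_2,\xi_2$. Since $D_3L=\xi_{3,x}$ and $p^2$ is fixed, we get
  \[
    \ip{[L,X]}{D_3Y_2}=-\ip{[\xi_{3,x},X]}{Y_2},\qquad
    [L,D_3\xi_2]=(D_3Y_2)_x+[\xi_2,\xi_{3,x}].
  \]
  We use the second relation, then $Y_{1,x}=[L,\xi_1]$, and then the first
  relation with $X=\xi_1$:
  \begin{align*}
    p^1(D_3\xi_2)&=\ip{[L,D_3\xi_2]}{Y_1}\\
    &=\ip{D_3Y_2}{Y_1}_x-\ip{D_3Y_2}{[L,\xi_1]}+\ip{[\xi_2,\xi_{3,x}]}{Y_1}\\
    &=\ip{D_3Y_2}{Y_1}_x+\ip{[\xi_{3,x},\xi_1]}{Y_2}+\ip{[\xi_2,\xi_{3,x}]}{Y_1}.
  \end{align*}
  The first term has zero integral. In the cyclic sum, the other two combine
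  into $\cyc\ip{[\xi_2,\xi_3]_x}{Y_1}$. The $\xi_a$ have compact support, so
  integration by parts and \eqref{J} give
  \[
    \int\cyc p^1(D_3\xi_2)\,dx=-\int\cyc\ip{[\xi_2,\xi_3]}{[L,\xi_1]}\,dx=0.
  \]
  Thus $B$ is Hamiltonian.

  \emph{The system admits $B$.} Let $q$ solve \eqref{six} and let $p$ solve
  \eqref{adj}. Choose any $r_\alpha$ with $r_{\alpha,x}=p(W_\alpha)$, let $Y$ and
  $\xi=Fp$ be as in Lemma~\ref{lem:key}, and put $Z=Y_t-[M,\xi]$. For constant
  $X\in\m$, equations \eqref{A}, \eqref{B}, \eqref{Vprime} and $L_t=M_x$ give
  \begin{align*}
    p_t(X)&=\ip{[M_x,X]}{Y}+\ip{[L,X]}{Y_t},\\
    \big(p(V'X)\big)_x=\ip{[M,X]}{Y}_x&=\ip{[M_x,X]}{Y}+\ip{[M,X]}{[L,\xi]}.
  \end{align*}
  The last term equals $\ip{[L,X]}{[M,\xi]}$, because $\ad L$ and $\ad M$ are
  skew and commute. So \eqref{adj} says that $Z$ is orthogonal to
  $[L,\m]=\z^\perp$, that is, $Z=\sum_\alpha z_\alpha P_\alpha$. Since $M$
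  commutes with $P_\alpha$, formula \eqref{Yz} with $t$ in place of $x$ gives
  \[
    z_\alpha=\ip{P_\alpha}{Y_t}=p_iw^i_{\alpha k}q^k_t-r_{\alpha,t}.
  \]
  On the other hand, by \eqref{B}, $L_t=M_x$ and \eqref{Vprime},
  \begin{equation}\label{Zx}
    Z_x=[L,\xi]_t-[M,\xi]_x=[L,\xi_t-V'\xi_x].
  \end{equation}
  Pairing \eqref{Zx} with $P_\alpha$ and using \eqref{dP}, we find
  $z_{\alpha,x}=0$. This is exactly the compatibility of \eqref{pot}. If the
  $r_\alpha$ solve \eqref{pot}, then $Z=0$. Since $\ad L$ is injective on $\m$,
  \eqref{Zx} then gives $\xi_t=V'\xi_x$, as required.

  Finally, take $p=0$ and constant $r_\alpha$. Then
  $\xi=\sum_\alpha r_\alpha W_\alpha$, so each $W_\alpha$ solves the linearized
  equation, that is, it is a symmetry. (The coefficient of $q_{xx}$ in this
  statement says that $(w^i_{\alpha k})$ commutes with $V'$. So the flux in
  \eqref{pot} equals $p(V'W_\alpha)$, which is how it is written in
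  \cite{PV19}.)
\end{proof}

The following remarks are not needed for the proof.

\begin{remark}
  The two tensor identities that are checked by computer in \cite{PV19} also
  follow at once from \eqref{traces}. Put $c^m_{jk}=g^{mi}c_{ijk}$. The
  decomposition \eqref{Y} of a commutator is
  \[
    [X_j,X_k]=c^m_{jk}[L,X_m]-\sum_\alpha w_{\alpha jk}P_\alpha.
  \]
  Pairing it with $[X_i,X_l]$, and then with $P_{\alpha,l}$ using \eqref{dP},
  gives
  \[
    c_{ijk,l}+c^m_{jk}c_{mil}+\sum_\alpha w_{\alpha jk}w_{\alpha il}=0,\qquad
    w_{\alpha jk,l}=c^m_{jk}w_{\alpha ml}.
  \]
  The Monge condition $g_{ij,k}+g_{jk,i}+g_{ki,j}=0$ follows from \eqref{dg}.
\end{remark}

\begin{remark}\label{rem:ham}
  The system has the explicit Hamiltonian
  \[
    H=-\int\Big(\tfrac12\ip{[E_{12},b]}{[E_{13},b]}
      +\tfrac13\ip{[b_x,b]}{[E_{13},b]}\Big)dx,\qquad b\in\m,\quad b_x=q^iX_i.
  \]
  Indeed, put $Y=[E_{13},b]$. Since $[E_{12},E_{13}]=0$ and $[L,M]=0$, we have
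  $Y_x=[E_{13},L]=[L,V]$. Under a compactly supported variation $\delta b=X$,
  the quadratic term of the integrand varies by $\ip{[E_{12},X]}{Y}$. After
  integration by parts, the cubic term varies by
  \[
    \tfrac13\big(2\ip{[b_x,X]}{Y}+\ip{[b,X]}{[E_{13},b_x]}
      +\ip{[b_x,b]}{[E_{13},X]}\big),
  \]
  which equals $\ip{[b_x,X]}{Y}$ by \eqref{J}. So $-\delta H/\delta b$ is the
  covector \eqref{A}. Lemma~\ref{lem:key} now gives
  $b_t=V=-F\,\delta H/\delta b$, with the primitives
  $r_\alpha=-\ip{P_\alpha}{Y}$. In the variables $q$ this reads
  $q_t=B\,\delta H/\delta q$.
\end{remark}

\begin{remark}
  The argument extends to every $N\ge3$. Let $\partial/\partial a^1$ be the unit,
  and put $x=a^2$ and $t=a^k$ with $3\le k\le N$. Let $L$ and $M$ be the
  matrices with $(j,m)$ entries $\partial^2c^m/\partial x\,\partial a^j$ and
  $\partial^2c^m/\partial t\,\partial a^j$. Their first rows are the unit vectors
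  $e_2$ and $e_k$, and \eqref{ori} gives $[L,M]=0$. Suppose that $L$ has simple
  spectrum and that the first rows of $I,L,\dots,L^{N-1}$ are independent. Then
  $M$ is the unique polynomial in $L$ with first row $e_k$, and $L_t=M_x$ is a
  system of $N(N-1)$ conservation laws.

  Let $\m$ be the space of $N\times N$ matrices with zero first row. Define $F$
  by \eqref{traces} and \eqref{tail}, with $\alpha=1,\dots,N$. The proofs of
  Lemma~\ref{lem:alg}, \eqref{dg}, Lemma~\ref{lem:key} and Theorem~\ref{main}
  carry over unchanged. Hence all $N-2$ systems admit the same third-order
  Hamiltonian operator, and Remark~\ref{rem:ham} gives their Hamiltonians with
  $E_{1k}$ in place of $E_{13}$.
\end{remark}

\end{document}
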